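\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Ury}{\mathbb{U}_0}
\newcommand{\sq}{\bA^{[2]}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\injto}{\hookrightarrow}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\monoid}{\mathfrak}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[On graphs of endomorphisms\dots]{On graphs of endomorphisms and automatic homeomorphicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

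\begin{abstract}
Consider the endomorphism monoid of the ordered rationals, of the generic poset, or of the rational Urysohn space. Pech and Pech proved that every isomorphism from this monoid onto the endomorphism monoid of a countable structure is a homeomorphism, provided that the latter monoid has finitely many weak orbits. We give a short proof that does not need this proviso. It rests on writing a function as its graph followed by a projection, and it uses only the Baire category theorem and the standard characterizations of the three structures.
\end{abstract}

\maketitle

The endomorphisms of a structure can be composed, and they can approximate each other on finite sets. The first feature is algebraic and the second is topological, yet for sufficiently rich structures the first determines the second. In the terminology of Bodirsky, Pinsker and Pongr\'acz \cite{BPP}, the monoid $\End(\bA)$ has \emph{automatic homeomorphicity} if all its isomorphisms onto endomorphism monoids of countable structures are homeomorphisms. A survey of the subject can be found in \cite{MP}.

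Pech and Pech \cite[Section 4]{PP} established this property, for target monoids with finitely many weak orbits, in the case of
\begin{itemize}
\item the monotone selfmaps of the rationals $(\bQ,\le)$,
\item the monotone selfmaps of the countable generic poset $(\bP,\le)$,
\item the non-expansive selfmaps of the rational Urysohn space $\Ury$.
\end{itemize}
They obtain openness from the constant maps. For continuity they apply a theorem of Lascar \cite{Las} to the automorphisms, pass to the selfembeddings by uniform continuity and completion, and reach the other endomorphisms through a \emph{strong gate covering}. This covering comes from a \emph{universal homogeneous endomorphism}. Its existence depends on Fra\"\i ss\'e theory in comma categories \cite{PP13}, and on two additional amalgamation properties that must be verified for each structure.

For $(\bQ,\le)$, the condition on weak orbits was removed by Behrisch, Truss and Vargas-Garc\'\i a \cite{BTV}, who combine the small index property with an analysis of the selfembeddings and of the possible actions of the monoid. Later it was shown that $\End(\bP,\le)$ and $\End(\bQ,\le)$ even have a unique Polish semigroup topology. The first result is due to Elliott, Jonu\v{s}as, Mitchell, P\'eresse and Pinsker \cite{EJMPP}, who again work with a strengthened amalgamation property, and the second to Pinsker and Schindler \cite{PS}.

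We are going to prove automatic homeomorphicity for all three monoids, with no condition on weak orbits (Theorem~\ref{main}). Like \cite{PP}, we go from constants to selfembeddings to endomorphisms, but we need none of the tools just mentioned. The reason is that for every endomorphism $f$ the map $x\mapsto(f(x),x)$ is an embedding into the square of the structure, and that this embedding visibly depends continuously on $f$. In \cite{PP}, factorizations are first chosen and then corrected by automorphisms until they converge, which is what universal homogeneous endomorphisms are for. Here they are given by a formula, and it only remains to extend one projection. Moreover, a single approximation argument takes the place of Lascar's theorem and of the passage to completions.

\section{Preliminaries}

\subsection{Transformation monoids}
Let $\bB$ be a structure with countable carrier $B$. The monoid $\monoid{T}_B$ of all selfmaps of $B$ carries the topology of pointwise convergence, $B$ being discrete. The submonoid $\End(\bB)$ is closed in $\monoid{T}_B$. The group $\Aut(\bB)$ is Polish, so the Baire category theorem applies to it, and the pointwise stabilizers of finite sets form a neighbourhood basis of its identity (cf.\ \cite[8.B, 9.B]{Kec}).

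\subsection{Homogeneous structures}
Homomorphisms of posets are the maps that preserve $\le$. A metric space is \emph{rational} if all its distances are. We view it as a structure with the relations $d(x,y)\le r$, for $r\in\bQ$, so that homomorphisms are the non-expansive maps and embeddings are the isometric ones.

Let $Y$ be a poset (a rational metric space), and let $S\subseteq Y$ be finite and non-empty. A \emph{one-point extension} of $S$ is a poset (a rational metric space) $S\cup\{z\}$, with $z$ a new point, that induces the given structure on $S$. It is \emph{realized} in $Y$ if it embeds into $Y$ by a map fixing $S$ pointwise. If all these extensions, for all $S$, are realized in $Y$, then $Y$ has the \emph{extension property}. We use the classical descriptions of our structures (cf.\ \cite[Section 7.1]{Hod}). Up to isomorphism, and among non-empty countable structures,
\begin{itemize}
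\item $(\bQ,\le)$ is the only dense linear order without endpoints,
\item $(\bP,\le)$ is the only poset with the extension property,
\item $\Ury$ is the only rational metric space with the extension property.
\end{itemize}

\emph{From now on, $\bA$ is one of these three structures, and $A$ is its carrier.} The structure $\bA$ is \emph{homogeneous}: isomorphisms between its finite substructures extend to automorphisms. In particular, on any given finite set, a selfembedding of $\bA$ agrees with some automorphism.

\begin{lemma}\label{primitive}
An $\Aut(\bA)$-invariant equivalence relation $\sim$ on $A$ either is equality or has only one class.
\end{lemma}
\begin{proof}
Suppose that $x\sim y$ and $x\ne y$. By homogeneity, $s\sim z$ whenever the substructure $\{s,z\}$ is isomorphic to $\{x,y\}$. Let $s,t\in A$.

In $\bQ$ and in $\bP$ there is a point $z$ strictly above $s$ and $t$, and in $\bP$ there is also a point $z$ incomparable to both. One of these choices gives $s\sim z\sim t$.

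In $\Ury$, put $r:=d(x,y)$. If $d(s,t)\le 2r$, then some $z$ has distance $r$ from both points, so $s\sim z\sim t$. The general case follows by repeatedly inserting midpoints between $s$ and $t$.
\end{proof}

\section{Graphs of endomorphisms}

\begin{definition}
The \emph{square} $\sq$ is the set $A\times A$, equipped with
\begin{itemize}
\item the lexicographic order (first coordinates first), if $\bA=(\bQ,\le)$,
\item the componentwise order, if $\bA=(\bP,\le)$,
\item the maximum metric, if $\bA=\Ury$.
\end{itemize}
The \emph{graph} of $f\in\End(\bA)$ is the map $\gamma_f\colon x\mapsto(f(x),x)$.
\end{definition}

In each case the first projection $\pi\colon\sq\to\bA$ is a homomorphism, and $f=\pi\circ\gamma_f$.

\begin{lemma}\label{graph}
For every $f\in\End(\bA)$, the graph $\gamma_f$ is an embedding of $\bA$ into $\sq$.
\end{lemma}
\begin{proof}
In $\bQ$, if $x<y$, then $f(x)\le f(y)$, so $\gamma_f(x)<\gamma_f(y)$. In $\bP$, the conjunction of $f(x)\le f(y)$ and $x\le y$ is equivalent to $x\le y$. In $\Ury$, we have $\max\{d(f(x),f(y)),d(x,y)\}=d(x,y)$.
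\end{proof}

To turn $f=\pi\circ\gamma_f$ into an equation in $\End(\bA)$, we enlarge $\sq$ to a copy of $\bA$, carrying $\pi$ along. This is done one point at a time.

\begin{lemma}\label{onepoint}
Let $\bA$ be $(\bP,\le)$ or $\Ury$, and let $Y$ be a poset or a rational metric space, respectively. Let $p\colon Y\to\bA$ be a homomorphism, and let $S\cup\{z\}$ be a one-point extension of a finite non-empty set $S\subseteq Y$. Then the orders (the metrics) of $Y$ and of $S\cup\{z\}$ extend to an order (a rational metric) on $Y\cup\{z\}$ for which $p$ extends to a homomorphism $Y\cup\{z\}\to\bA$.
\end{lemma}
\begin{proof}
\emph{Posets.} Let $L:=\{s\in S\mid s<z\}$ and $R:=\{s\in S\mid z<s\}$. For $y\in Y$, put $y<z$ if $y\le l$ for some $l\in L$, and put $z<y$ if $r\le y$ for some $r\in R$. Since $l<r$ for all $l\in L$ and $r\in R$, this is a partial order, and it induces the given order on $S\cup\{z\}$.

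There is a $q\in\bP$ with $p(l)\le q\le p(r)$ for all $l\in L$ and $r\in R$. Indeed, if $p(L)$ and $p(R)$ meet, take a common element. Otherwise $p(L)$ lies strictly below $p(R)$, and the extension property gives a point above $p(L)$ and below $p(R)$. Setting $p(z):=q$ keeps $p$ monotone.

\emph{Metric spaces.} For a non-expansive map $\alpha$ from $S$ to a rational metric space $T$, and for $t\in T$, put
\[
 k_\alpha(t):=\min_{s\in S}\bigl(d(t,\alpha(s))+d(s,z)\bigr).
\]
These numbers are positive and rational, and they satisfy
\[
 |k_\alpha(t)-k_\alpha(t')|\le d(t,t')\le k_\alpha(t)+k_\alpha(t').
\]
Both inequalities follow from the triangle inequality in $T$, the second one because $d(\alpha(s),\alpha(s'))\le d(s,z)+d(s',z)$. So $k_\alpha$ describes the distances from $T$ to a new point.

Taking for $\alpha$ the inclusion $S\injto Y$, we get a metric on $Y\cup\{z\}$ that induces the given one on $S\cup\{z\}$. Taking $\alpha=p\restr_S\colon S\to p(S)$ and using the extension property, we get a $q\in\Ury$ such that $d(p(s),q)=k_\alpha(p(s))\le d(s,z)$ for all $s\in S$. Then, for $y\in Y$,
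\begin{align*}
 d(p(y),q)&\le\min_{s\in S}\bigl(d(p(y),p(s))+d(p(s),q)\bigr)\\
 &\le\min_{s\in S}\bigl(d(y,s)+d(s,z)\bigr)=d(y,z).
\end{align*}
Thus, setting $p(z):=q$ keeps $p$ non-expansive.
\end{proof}

\begin{proposition}\label{projection}
There are an embedding $j\colon\sq\injto\bA$ and an endomorphism $u$ of $\bA$ such that $u\circ j=\pi$.
\end{proposition}
\begin{proof}
It suffices to extend $\pi$ to a homomorphism $p\colon Z\to\bA$, where $Z$ contains $\sq$ and admits an isomorphism $\theta\colon Z\to\bA$. Then we may take $j:=\theta\restr_{A\times A}$ and $u:=p\circ\theta^{-1}$.

For the rationals, $Z:=\sq$ will do, since it is a countable dense linear order without endpoints.

In the other two cases start with $Y_0:=\sq$ and $p_0:=\pi$. Suppose that $Y_n$ is countable and that $p_n\colon Y_n\to\bA$ is a homomorphism. Up to renaming the new point, the finite subsets of $Y_n$ have countably many one-point extensions. Apply Lemma~\ref{onepoint} to these in succession and take the union. This gives a countable $Y_{n+1}\supseteq Y_n$ that realizes all of them, and a homomorphism $p_{n+1}\colon Y_{n+1}\to\bA$ extending $p_n$. Now $Z:=\bigcup_nY_n$ has the extension property, so it is isomorphic to $\bA$, and $p:=\bigcup_np_n$ extends $\pi$.
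\end{proof}

\begin{remark}
For the rationals, lexicographically ordered pairs $(f(x),x)$ already occur in \cite[Lemma 3.3]{BTV}, where $f$ is written as an embedding followed by a surjection that depends on $f$. For us it is essential that one $u$ serves all $f$. An explicit universal homogeneous endomorphism of $(\bQ,\le)$ is given in \cite{PP13}. The formula for $k_\alpha$ goes back to Kat\v{e}tov \cite{Kat}. Extending a homomorphism along the construction of a Fra\"\i ss\'e limit is a familiar device, cf.\ \cite{Dol,Kub,KM}.
\end{remark}

\section{Automatic homeomorphicity}

In this section $\bB$ is a countable structure and $h\colon\End(\bA)\to\End(\bB)$ is a monoid isomorphism. For $f\in\End(\bA)$ and $b\in B$ we write $f\cdot b$ for $h(f)(b)$. We begin with the constant maps, whose use for this purpose goes back to \cite[Proposition 27]{BPP}.

\begin{lemma}\label{inverse}
The map $h^{-1}$ is continuous.
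\end{lemma}
\begin{proof}
For $a\in A$, the constant map $c_a$ with value $a$ is an endomorphism of $\bA$. As $h$ is injective, there is a $b\in B$ for which the map
\[
 \varphi\colon A\to B,\qquad a\mapsto c_a\cdot b
\]
is not constant. From $f\circ c_a=c_{f(a)}$ we get $f\cdot\varphi(a)=\varphi(f(a))$ for all $f\in\End(\bA)$. Hence the kernel of $\varphi$ is $\Aut(\bA)$-invariant, and $\varphi$ is injective by Lemma~\ref{primitive}. The same equation now shows that $f(a)$ is determined by the value of $h(f)$ at the point $\varphi(a)$.
\end{proof}

The next proof is the successive approximation known from the open mapping theorem (for automorphism groups, cf.\ \cite[Corollary 2.8]{Las}). We aim it directly at a selfembedding.

\begin{lemma}\label{support}
For every $b\in B$ there is a finite set $F\subseteq A$ such that $\iota\cdot b=\iota'\cdot b$ whenever $\iota$ and $\iota'$ are selfembeddings of $\bA$ that agree on $F$.
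\end{lemma}
\begin{proof}
Enumerate $B$ as $b_0,b_1,\dots$, with $b_0=b$, and put
\[
 \monoid{H}_n:=\{g\in\Aut(\bA)\mid g\cdot b_i=b_i\text{ for all }i\le n\}.
\]
Since $B^{n+1}$ is countable, this subgroup has countable index. By the Baire category theorem, its closure in $\Aut(\bA)$ has non-empty interior. Being a subgroup, this closure is open, so it contains the pointwise stabilizer of a finite set $F_n\subseteq A$. Enlarging these sets, we may assume that $F_0\subseteq F_1\subseteq\cdots$ and $\bigcup_nF_n=A$. We claim that $F:=F_0$ is as required.

Let $\iota$ and $\iota'$ agree on $F_0$, and choose $g_0\in\Aut(\bA)$ that agrees with both on $F_0$. By symmetry, it is enough to show that $\iota\cdot b=g_0\cdot b$.

Suppose that $g_n\in\Aut(\bA)$ agrees with $\iota$ on $F_n$. By homogeneity, some automorphism agrees with $g_n^{-1}\circ\iota$ on $F_{n+1}$. It fixes $F_n$ pointwise, so it lies in the closure of $\monoid{H}_n$. Hence some $k_n\in\monoid{H}_n$ agrees with $g_n^{-1}\circ\iota$ on $F_{n+1}$. Put $g_{n+1}:=g_n\circ k_n$. Then
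\[
 g_{n+1}\restr_{F_{n+1}}=\iota\restr_{F_{n+1}}
 \qquad\text{and}\qquad
 g_{n+1}\cdot b_i=g_n\cdot b_i\quad(i\le n).
\]
By the first equation, $g_n\to\iota$. By the second, $h(g_n)$ converges in $\monoid{T}_B$ to a map that sends $b$ to $g_0\cdot b$. Since $\End(\bB)$ is closed, this map is $h(f)$ for some $f\in\End(\bA)$. Lemma~\ref{inverse} gives $g_n\to f$. Therefore $f=\iota$, and $\iota\cdot b=g_0\cdot b$.
\end{proof}

\begin{theorem}\label{main}
Let $\bA$ be $(\bQ,\le)$, $(\bP,\le)$, or the rational Urysohn space $\Ury$, and let $\bB$ be any countable structure. Then every monoid isomorphism $h\colon\End(\bA)\to\End(\bB)$ is a homeomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{inverse}, only the continuity of $h$ remains to be shown. Take $j$ and $u$ from Proposition~\ref{projection}. For $f\in\End(\bA)$, the map
\[
 \iota_f\colon x\mapsto j(f(x),x)
\]
is a selfembedding of $\bA$ by Lemma~\ref{graph}, and $f=u\circ\iota_f$.

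Let $b\in B$, and take $F$ from Lemma~\ref{support}. If $f,g\in\End(\bA)$ agree on $F$, then so do $\iota_f$ and $\iota_g$. Consequently,
\[
 f\cdot b=u\cdot(\iota_f\cdot b)=u\cdot(\iota_g\cdot b)=g\cdot b.
\]
So $h(f)(b)$ depends only on the restriction of $f$ to the finite set $F$, and $h$ is continuous.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} contains the three main theorems of \cite{PP}, together with their corollaries for countable posets and countable metric spaces. For the two ordered structures, the version without a condition on weak orbits was known from \cite{BTV,EJMPP}. For $\Ury$ we are not aware of an earlier statement of it.

The proof of Lemma~\ref{support} makes use of the action on the countable set $B$, so it does not recover the results of \cite{EJMPP,PS} on arbitrary Polish topologies. In particular, it does not answer the following question.

\begin{problem}
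Is pointwise convergence, with $\Ury$ taken to be discrete, the only Polish semigroup topology on $\End(\Ury)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BTV}
M.~Behrisch, J.~K. Truss, and E.~Vargas-Garc\'\i a.
\newblock Reconstructing the topology on monoids and polymorphism clones of the rationals.
\newblock {\em Studia Logica}, 105(1):65--91, 2017.

\bibitem{BPP}
M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz.
\newblock Reconstructing the topology of clones.
\newblock {\em Trans. Amer. Math. Soc.}, 369(5):3707--3740, 2017. arXiv:1312.7699.

\bibitem{Dol}
I.~Dolinka.
\newblock A characterization of retracts in certain Fra\"\i ss\'e limits.
\newblock {\em Math. Log. Q.}, 58(1-2):46--54, 2012.

\bibitem{EJMPP}
L.~Elliott, J.~Jonu\v{s}as, J.~D. Mitchell, Y.~P\'eresse, and M.~Pinsker.
\newblock Polish topologies on endomorphism monoids of relational structures.
\newblock {\em Adv. Math.}, 431:109214, 2023.

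\bibitem{Hod}
W.~Hodges.
\newblock {\em Model theory}.
\newblock Cambridge University Press, 1993.

\bibitem{Kat}
M.~Kat\v{e}tov.
\newblock On universal metric spaces.
\newblock In {\em General topology and its relations to modern analysis and algebra, VI (Prague, 1986)}, pages 323--330. Heldermann, Berlin, 1988.

\bibitem{Kec}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, New York, 1995.

\bibitem{Kub}
W.~Kubi\'s.
\newblock Injective objects and retracts of Fra\"\i ss\'e limits.
\newblock {\em Forum Math.}, 27(2):807--842, 2015.

\bibitem{KM}
W.~Kubi\'s and D.~Ma\v{s}ulovi\'c.
\newblock Kat\v{e}tov functors.
\newblock {\em Appl. Categ. Structures}, 25(4):569--602, 2017.

\bibitem{Las}
D.~Lascar.
\newblock Autour de la propri\'et\'e du petit indice.
\newblock {\em Proc. London Math. Soc. (3)}, 62(1):25--53, 1991.

\bibitem{MP}
P.~Marimon and M.~Pinsker.
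\newblock A guide to topological reconstruction on endomorphism monoids and polymorphism clones.
\newblock arXiv:2512.01086, 2025.

\bibitem{PP13}
Ch.~Pech and M.~Pech.
\newblock Universal homomorphisms, universal structures, and the polymorphism clones of homogeneous structures.
\newblock arXiv preprint, 2013.

\bibitem{PP}
Ch.~Pech and M.~Pech.
\newblock On automatic homeomorphicity for transformation monoids.
\newblock {\em Monatsh. Math.}, 179(1):129--148, 2016. arXiv:1409.0841.

\bibitem{PS}
M.~Pinsker and C.~Schindler.
\newblock The semigroup of increasing functions on the rational numbers has a unique Polish topology.
\newblock arXiv:2305.04921, 2023.

\end{thebibliography}

\end{document}
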